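\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bbt{{\mathbb T}}
\def\bfa{{\bf a}}
\def\gt{{\mathfrak t}}
\def\calb{{\mathcal B}}
\def\cale{{\mathcal E}}
\def\calg{{\mathcal G}}
\def\calh{{\mathcal H}}
\def\calm{{\mathcal M}}
\def\calp{{\mathcal P}}
\def\calr{{\mathcal R}}
\def\sfm{{\mathsf m}}
\def\eps{\epsilon}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}

\title{Extremal Sasaki Metrics on Sphere Bundles without Admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study extremal Sasaki metrics on the fiber join of ample line bundles $L_0,\dots,L_d$ over a smooth projective variety $N$. We prove that the Sasaki cone contains an open set of extremal metrics whenever $c_1(L_0)$ is an extremal class and the classes spanned by the $c_1(L_j)$ satisfy an explicit negative lower bound on scalar curvature. No admissibility or product structure is assumed. In particular, this covers products of non-negative constant scalar curvature metrics in every rank, and all fiber joins over Calabi--Yau manifolds. Neither hypothesis can be omitted. We also construct $S^5$ bundles over products of non-negative K\"ahler--Einstein manifolds whose Sasaki cones have no constant scalar curvature ray and are not exhausted by extremal metrics.
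\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a smooth projective variety of complex dimension $n\geq1$, and let $L_0,\dots,L_d$ be ample line bundles on $N$ with circle bundles $M_j$. Yamazaki's fiber join \cite{Yam99}
$$M=M_0*_f\cdots*_fM_d$$
is the unit sphere bundle of $\cale=\bigoplus_jL_j^*$. Boyer and T{\o}nnesen-Friedman \cite{BT21} showed that $M$ is of Sasaki type. Its Sasaki cone $\gt^+$ contains the orthant $\gt^+_{sph}$ of Reeb fields $\xi_\bfa=\sum a_j\xi_j$, where $a_j>0$ and $\xi_j$ rotates $L_j^*$. Their main theorem gives an open set of extremal Sasaki metrics in $\gt^+$ when $M$ is super admissible and $N$ is a local product of non-negative constant scalar curvature (CSC) K\"ahler metrics. In \cite{BT23} they weakened super admissible to strongly admissible and, using \cite{BHLT23}, obtained a $2$-dimensional extremal subcone containing a CSC ray.

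Admissibility \cite{ACGT08} reduces the problem to an ODE. It allows at most two distinct classes among the $c_1(L_j)$, and it ties their difference to a CSC metric on $N$. Outside this setting, existence is known for colinear joins over an extremal base \cite{BT21}. There are also results for projective bundles of rank three and four over curves of low genus \cite{Leg19,Jub26}.

The purpose of this paper is to remove both admissibility and the product structure. Write $[\omega_j]=2\pi c_1(L_j)$. We let $\Scal$ denote the trace of the Ricci form, which is half the Riemannian scalar curvature. For $1\leq j\leq d$ consider the following condition.
\begin{itemize}
\item[$(C_j)$] For all $x_0,\dots,x_{j-1}\geq0$, the class $[\omega_j]+\sum_{i<j}x_i[\omega_i]$ contains a K\"ahler metric with $\Scal>-(n+j)(n+j+1)$.
\end{itemize}
We call a Reeb field extremal, or CSC, if it has such a Sasaki metric up to isotopy.

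\begin{theorem}\label{mainthm}
Let $M=M_0*_f\cdots*_fM_d$ be a fiber join over a smooth projective variety $N$. Suppose that
\begin{enumerate}
\item $[\omega_0]$ contains an extremal K\"ahler metric, and
\item $(C_j)$ holds for $j=1,\dots,d$.
\end{enumerate}
Then the Sasaki cone of $M$ has an open set of extremal Sasaki metrics. It contains $\xi_\bfa$ whenever each $a_j$ is sufficiently large in terms of $a_0,\dots,a_{j-1}$.
\end{theorem}

\begin{corollary}\label{maincor}
The conclusion of Theorem \ref{mainthm} holds, for every $d$, in each of the following cases.
\begin{enumerate}
\item $N$ is a local K\"ahler product of non-negative CSC metrics $\Omega_a$, and each $[\omega_j]$ is a positive combination of the $[\Omega_a]$.
\item $[\omega_0]$ is extremal and $(n+3)L_j-K_N$ is nef for all $j\geq1$. The second condition is automatic if $-K_N$ is nef.
\item $c_1(N)=0$, and the ample bundles $L_j$ are arbitrary.
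\end{enumerate}
\end{corollary}

Case (1) contains the open set theorems of \cite{BT21,BT23}. Theorem \ref{mainthm} follows by adding one line bundle at a time.

\begin{theorem}\label{extthm}
Let $\xi'\in\gt^+_{sph}$ be an extremal Reeb field on $M'=M_0*_f\cdots*_fM_{d-1}$, and suppose that $(C_d)$ holds. Then $\xi'+R\xi_d$ is an extremal Reeb field on $M$ for all sufficiently large $R$.
\end{theorem}

In Proposition \ref{sharpprop} we show that the constant in $(C_d)$ is optimal for Theorem \ref{extthm}, for every $n$ and $d$. We also show that neither hypothesis of Theorem \ref{mainthm} can be omitted.

When $d=1$, a strongly admissible join over a non-negative product has $\gt^+_{sph}$ exhausted by extremal metrics, and one of its rays is CSC \cite{BT23}. One would like the same conclusions in case (1) of Corollary \ref{maincor}. Both fail in the next rank.

\begin{theorem}\label{nocscthm}
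Let $F$ be a smooth cubic surface and $\Sigma_1$ an elliptic curve. For some $r$ there is a fiber join with $d=2$ over $F\times F\times\Sigma_1^r$, as in case (1) of Corollary \ref{maincor}, whose Sasaki cone contains no CSC ray. Its extremal Reeb fields form a nonempty proper open subset of the Sasaki cone.
\end{theorem}

Sasaki cones without CSC rays appear in \cite{BHLT23,BT26}. The point here is that every factor of the base is K\"ahler--Einstein with non-negative scalar curvature.

Our existence proof is variational, and gives neither explicit metrics nor an explicit bound on $R$. It relies on the equivalence between existence and coercivity of the Mabuchi energy, whose last missing part is supplied by the recent preprint of Jubert and Pan \cite{JP26}. A partial Legendre transform turns a Sasaki potential on $M$ into a concave path of potentials on $M'$. For large $R$, the leading term of the Mabuchi energy forces a path of low energy to be almost constant. On constant paths the next term is the Mabuchi energy of $M'$. Condition $(C_d)$ controls the far end of the path.

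\section{Brief Review of Sasaki Geometry}

We use $dd^c=i\partial\bar\partial$ and $\beta^{[k]}=\beta^k/k!$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Potentials on a Fiber Join}
Fix a maximal compact torus $T_N$ in the reduced automorphism group of $N$. After passing to a finite cover, lift it to the $L_j$, and choose invariant Hermitian metrics with K\"ahler curvature forms $\omega_j$. The torus $\bbt=T_N\times T^{d+1}$, with Lie algebra $\gt$, acts on the cone $Y=\cale\setminus0$. It induces a maximal torus of reduced automorphisms of $\bbp(\cale)$. Indeed, any torus containing it descends to $N$ by Blanchard's lemma, with image $T_N$ and kernel of dimension at most $d$.

Put $s_j=\log|z_j|^2$ for $z_j\in L_j^*$, so that $dd^cs_j=\omega_j$ where $z_j\neq0$. For $A\in\gt$ put $\partial_A=-\frac12JA$, so that $\partial_{\xi_j}=\partial/\partial s_j$. A {\it potential} for $\xi=\xi_\bfa$ is a smooth $\bbt$-invariant function $\Psi$ on $Y$ such that $\partial_\xi\Psi=1$ and $dd^c\Psi$ is transversally K\"ahler. It defines a Sasakian structure on $\{\Psi=0\}$ with Reeb field $\xi$. The reference potential $\Psi_\bfa$ is defined by $\sum_je^{s_j-a_j\Psi_\bfa}=1$. Any two potentials differ by a basic function. The Hamiltonian of $A$ is $\sfm_A=\partial_A\Psi$.

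\subsection{Energy Functionals}
Let $X$ be a compact K\"ahler manifold of dimension $m$, or a compact Sasaki manifold of transverse dimension $m$. In the second case all forms are basic, and integrals are taken after wedging with the contact form. Fix a smooth invariant volume form $\mu$ of total mass one, with Ricci form $\rho$.

For a K\"ahler form $\omega$ put $V=\int\omega^{[m]}$ and $\omega_u=\omega+dd^cu$, and let $\calh(\omega)=\{u:\omega_u>0\}$. Let $\beta$ be a closed $(k,k)$-form, and let $A$ have Hamiltonians $\sfm_A(u)=\sfm_A(0)+\partial_Au$. We define $E^\beta$ and $F^A$, the latter on invariant potentials, by $E^\beta(0)=F^A(0)=0$ and
$$dE^\beta(\dot u)=\int\dot u\,\beta\wedge\omega_u^{[m-k]},\qquad dF^A(\dot u)=\int\dot u\,\sfm_A(u)\,\omega_u^{[m]}.$$
The functional $E=E^1$ is increasing and concave. We also set
$$H(u)=\int\log\frac{\omega_u^{[m]}}{V\mu}\,\omega_u^{[m]}\geq0,\qquad K=H-E^\rho,\qquad I(u,v)=\int(u-v)\bigl(\omega_v^{[m]}-\omega_u^{[m]}\bigr).$$
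Then $dK(\dot u)=-\int\dot u\Scal(\omega_u)\omega_u^{[m]}$. The quantity $I(u,v)$ is non-negative and increases with $\omega$.

For $u\leq0$ write $\|u\|=-E(u)$. Expanding $E$ in mixed terms gives
\begin{equation}\label{basic1}
\|u\|\leq I(u,0)+\int|u|\,\omega^{[m]},\qquad I(u,0)+\int|u|(\omega+\omega_u)^m\leq C\|u\|.
\end{equation}
Hence, if $\beta$ is a product of $k$ forms lying between $\pm\Lambda\omega$, then
\begin{equation}\label{basic2}
|E^\beta(u)|\leq C\Lambda^k\|u\|,\qquad|F^A(u)|\leq\sup|\sfm_A|\,\|u\|.
\end{equation}
The range of $\sfm_A(u)$ does not depend on $u$. Put $\|df\|_w^2=\int i\partial f\wedge\bar\partial f\wedge\omega_w^{m-1}$. By \cite[Theorem 1.8 and Lemma 1.9]{BBEGZ},
\begin{align}
I(u,v)&\leq C\bigl(I(u,w)+I(w,v)\bigr),\label{triangle}\\
\|d(u-v)\|_w^2&\leq C\,I(u,v)^{2^{1-m}}\bigl(I(u,w)+I(v,w)\bigr)^{1-2^{1-m}}.\label{holder}
\end{align}
The constants in \eqref{basic1}--\eqref{holder} depend only on $m$. The proofs use only integration by parts and the Cauchy--Schwarz inequality, so they apply to basic forms.

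\subsection{The Existence Criterion}
Regard the functionals on $M$ as functions of $\Psi$ through $u=\Psi-\Psi_\bfa$. There is a unique $A\in\gt$, the {\it extremal field}, for which the relative Mabuchi energy $\calm=K+F^A$ is $\bbt^\bbc$-invariant. The action of $\bbt^\bbc$ includes the addition of constants.

\begin{theorem}[\cite{AC21,ACL21,AJL23,JP26}]\label{criterion}
The Reeb field $\xi_\bfa$ is extremal if and only if there are $\delta,C>0$ such that every potential satisfies
$$\calm(\Psi)\geq\delta\inf_{\sigma\in\bbt^\bbc}I(\sigma^*\Psi-\Psi_\bfa,0)-C.$$
\end{theorem}

We indicate how this follows from the references. Consider a compact K\"ahler manifold with a maximal torus of reduced automorphisms and arbitrary smooth positive weights. By \cite[Theorem B]{JP26}, a weighted extremal metric exists in a class if and only if the relative weighted Mabuchi energy is coercive modulo the complexified torus. The forward implication is \cite[Theorem 1]{AJL23}.

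Now $\{\Psi=0\}$ is also the zero set of a unique potential for the regular Reeb field, which defines a K\"ahler metric on $\bbp(\cale)$. By \cite{AC21,ACL21}, this bijection takes extremal Sasaki metrics to weighted extremal metrics, and takes $\calm$ to the relative weighted Mabuchi energy. It preserves order, and multiplies $\dot\Psi$ and the volume form by factors bounded above and below. By \eqref{basic1} it therefore changes $I$ only by bounded factors and additive constants.

\section{The Mabuchi Energy of a Fiber Join}

\subsection{Two Legendre Transforms}
Let $\Psi$ be a potential for $\xi_\bfa$. We reduce it in two ways. Each gives a base $X$ of dimension $m$, a simplex $P$ with measures $dx$ and $d\sigma$ on $P$ and $\partial P$, and forms $\omega_x\geq0$ that are affine in $x\in P$.

\smallskip
(I) {\it Reduction to $N$.} Here $X=N$, $P=\{x\in\bbr_{\geq0}^{d+1}:\bfa\cdot x=1\}$, and
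$$\omega_x=\sum_jx_j\omega_j,\qquad\psi_x=\inf_{s}\,(\Psi-x\cdot s).$$
The measures are the Lebesgue measures of the orthant and its facets, divided by $d(\bfa\cdot x)$. The transform $\psi^0_x$ of $\Psi_\bfa$ is constant on $N$ for each $x$. The same construction applies to K\"ahler forms $dd^c\Psi+t\alpha$ with $\alpha\geq0$ pulled back from $N$; one replaces $\omega_x$ by $\omega_x+t\alpha$.

\smallskip
(II) {\it Reduction to $M'$.} Write $\xi_\bfa=\xi'+R\xi_d$ and $\alpha=\omega_d$. Let $\Psi'$ be the reference potential of $\xi'$ on $M'$, and put $\varpi=dd^c\Psi'$. Here $X=M'$, $P=[0,1/R]$, and
$$\omega_x=(1-Rx)\varpi+x\alpha,\qquad\psi_x=\inf_{s_d}\bigl(\Psi-(1-Rx)\Psi'-xs_d\bigr).$$
The measure $d\sigma$ is $\delta_0$ if $d\geq2$, and $\delta_0+(a_0/R)\delta_{1/R}$ if $d=1$.

\smallskip
In both cases $\psi$ is bounded and concave in $x$. For interior $x$ it is smooth, and $\omega_{x,\psi}=\omega_x+dd^c\psi_x$ is the K\"ahler reduction of $dd^c\Psi$ at level $x$. A subscript $x$ on a functional indicates the reference form $\omega_x$. Put
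$$\calr(\psi)=\int_P\int_X\log\det(-\nabla_x^2\psi)\;\omega_{x,\psi}^{[m]}\,dx.$$

\begin{lemma}\label{hesslem}
If $\psi\leq0$ and $0<\eta\leq1$, then
$$\calr(\psi)\leq\eta\int_P\|\psi_x\|_x\,dx+C(1+|\log\eta|)\max_PV_x,$$
where $C$ depends only on $P$ and $m$. The same bound holds for the integral of the positive part of the integrand.
\end{lemma}

\begin{proof}
Let a dot denote the derivative in a coordinate direction of $P$, and put $\beta=\dot\omega_x$. Differentiating $E_x(\psi_x)$ twice gives
$$-\int_X\ddot\psi\,\omega_{x,\psi}^{[m]}+\int_Xi\partial\dot\psi\wedge\bar\partial\dot\psi\wedge\omega_{x,\psi}^{[m-1]}=-\bigl(E_x(\psi_x)\bigr)^{\cdot\cdot}+2\bigl(E^\beta_x(\psi_x)\bigr)^{\cdot}-E_x^{\beta^2}(\psi_x).$$
Let $\chi$ be the product of the affine functions defining $P$. Since $\omega_x\geq0$ on $P$, we have $\pm\beta\leq C\omega_x/\chi$. Multiply the identity by $(\chi-\delta)_+^2$, integrate by parts, use \eqref{basic2}, and let $\delta\to0$. This gives
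$$\int_P\chi^2\int_X(-\ddot\psi)\,\omega_{x,\psi}^{[m]}\,dx\leq C\int_P\|\psi_x\|_x\,dx.$$
Now apply Hadamard's inequality and $\log y\leq\eta'\chi^2y+|\log(\eta'\chi^2)|$, with $\eta'$ a small multiple of $\eta$.
\end{proof}

The next lemma is a relative form of Donaldson's formula for toric manifolds \cite{Don02}.

\begin{lemma}\label{leglem}
In both cases there is $c>0$ such that, up to additive constants independent of $\Psi$,
\begin{align*}
c^{-1}K(\Psi)&=\int_PK_x(\psi_x)\,dx-\calr(\psi)-\int_{\partial P}E_x(\psi_x)\,d\sigma,\\
c^{-1}F^A(\Psi)&=\int_PF^A_x(\psi_x)\,dx,\qquad c^{-1}E(\Psi)=\int_PE_x(\psi_x)\,dx.
\end{align*}
\end{lemma}

\begin{proof}
Over the interior of $P$, use as coordinates the point of $X$, the moment $x$ and the fiber angles. Then $\dot\Psi=\dot\psi$, the Hamiltonians upstairs and downstairs agree, and
$$dd^c\Psi=\omega_{x,\psi}+\langle dx\wedge\vartheta\rangle$$
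for a connection form $\vartheta$. The formulas for $F^A$ and $E$ follow by comparing first variations.

Let $\upsilon$ be the product of $\mu$ with the Haar measure of the complex torus fibers. The ratio of the volume form of $dd^c\Psi$ to $\upsilon$ is
\begin{equation}\label{ratio}
\omega_{x,\psi}^{[m]}\big/\bigl(\mu\det(-\nabla_x^2\psi)\bigr).
\end{equation}
Write $\upsilon=e^{-g}\upsilon_0$ with $\upsilon_0$ a smooth transverse volume form on $M$. Up to a smooth function, $g=\sum_js_j$ in case (I). In case (II) it is $s_d+(\sum_{j<d}a_j)\Psi'$ plus a smooth basic function on $M'$. In either case $g$ is a difference of quasi-plurisubharmonic functions, so $dd^cg$ has no mass in codimension two. By the Poincar\'e--Lelong formula, the Ricci current of $\upsilon$ is $\rho+2\pi\sum[z_j=0]$. The sum is over all $j$ in case (I). In case (II) it is over $j=d$, together with $j=0$ when $d=1$.

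Replacing $\upsilon_0$ by $\upsilon$ changes $H$ and $E^{\Ric}$ by the same amount, up to a constant. We may therefore compute $K$ using $\upsilon$. By \eqref{ratio}, the entropy contributes $\int_PH_x\,dx-\calr$ up to a constant; Lemma \ref{hesslem} justifies splitting the integral. Comparing first variations again, the form $\rho$ contributes $-\int_PE^\rho_x\,dx$, and the divisors contribute the boundary term.
\end{proof}

\subsection{The Curvature Condition}
From now on we put
$$D=n+d+1,\qquad\varpi_t=\varpi+t\alpha,\qquad\calh_t=\calh(\varpi_t)\quad(t\geq0).$$
A subscript $t$ refers to the form $\varpi_t$ on $M'$, and elements of $\calh_t$ are taken invariant under the torus $\bbt'$ of $M'$. Note that $\calh_s\subset\calh_t$ for $s\leq t$. The next lemma is the only place where $(C_d)$ is used.

\begin{lemma}\label{curvlem}
Suppose that $(C_d)$ holds. There is $\kappa<D(D-1)$ such that, for all $t>0$ and all non-positive $u\in\calh_t$,
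$$K_t(u)\geq-\frac\kappa t\|u\|_t-C(1+t^{-1})(1+t)^n\log(2+t).$$
\end{lemma}

\begin{proof}
We first work on $N$. Every class $\sum x_j[\omega_j]$ with $x_j\geq0$ and $\sum x_j=1$ contains a metric with $x_d\Scal>-D(D-1)$; this is trivial when $x_d=0$. The inequality persists when $x$ varies slightly and the potential is kept fixed. By compactness and scaling there is $0<\kappa_0<D(D-1)$ with the following property. For $x$ in the simplex $P'$ of $\xi'$ and $t>0$, there is $w\in\calh(\omega_x+t\alpha)$ with
$$0\leq w\leq C(1+t),\qquad K(w)\geq-C(1+t)^n,\qquad\Scal(w)\geq-\kappa_0/t.$$

Let $v\leq0$ be another potential for $\omega_x+t\alpha$, and let $\dot v$ be the initial velocity of the weak geodesic from $w$ to $v$. Then $\dot v\leq v-w\leq0$. The functional $E$ is affine along the geodesic. By \cite[Theorem 1.1 and Lemma 3.5]{BB17}, $K$ is convex along it, with initial slope at least $-\int\dot v\Scal(w)\,\omega_w^{[n]}$. Therefore
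\begin{equation}\label{chen}
K(v)\geq K(w)-\frac{\kappa_0}t\bigl(E(w)-E(v)\bigr)\geq-\frac{\kappa_0}t\|v\|-C(1+t^{-1})(1+t)^n.
\end{equation}

Now apply reduction (I) on $M'$ to $\Psi'+u-C_1$. Here $C_1$ is chosen, independently of $u$ and $t$, so that the transform $\psi$ is non-positive. Evaluating at $u=0$ shows that the additive constant for $K$ in Lemma \ref{leglem} is at least $-C(1+t)^n$, and that
$$c\int_{P'}\|\psi_x\|\,dx=\|u\|_t+O((1+t)^n).$$
The boundary term is non-negative. Use \eqref{chen} for each $x$, and Lemma \ref{hesslem} with $\eta=\min(1,\eta_0/t)$. This proves the lemma with $\kappa=\kappa_0+\eta_0$, for $\eta_0>0$ small.
\end{proof}

\section{Extremal Sasaki Metrics on Fiber Joins}

In this section $m=n+d-1$ is the transverse dimension of $M'$, so $D=m+2\geq3$. We fix $\xi'$, with extremal field $A'$, and put $\xi=\xi'+R\xi_d$ and $\eps=1/R$. Constants are independent of $R$ unless indicated.

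\subsection{The Extremal Field}
In reduction (II), change variables by
$$x=\frac t{1+Rt},\qquad\tau=Rt\in[0,\infty),\qquad u_\tau=(1+\tau)\psi_x.$$
Then $(1+\tau)\omega_x=\varpi_t$ and $u_\tau\in\calh_t$, and $u_\tau$ is concave in $\tau$. With respect to $\varpi_t$, the Hamiltonians of $\xi'$ and $R\xi_d$ are the constants $1$ and $\tau$. That of a fixed $B\in\gt'$ is $O(1+t)$. Write the extremal field of $\xi$ as
\begin{equation}\label{Aeqn}
A=DR\bigl(2\xi'-(D-1)R\xi_d\bigr)+B+bR\xi_d,\qquad B\in\gt',\ b\in\bbr,
\end{equation}
and put
$$\gamma(\tau)=D\,\frac{2-(D-1)\tau}{(1+\tau)^{D+2}}=-\frac{d^2}{d\tau^2}\frac\tau{(1+\tau)^D}.$$
Thus $\int_0^\infty\gamma\,d\tau=1$ and $\int_0^\infty\tau\gamma\,d\tau=0$. The function $\gamma$ changes sign only at $\tau_0=2/(D-1)\leq1$.

When the form and the potential are scaled together, $K$, $E$ and $F^A$ are homogeneous of degrees $m$, $m+1$ and $m+2$. Since $R\,dx=(1+\tau)^{-2}d\tau$, Lemma \ref{leglem} becomes
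\begin{equation}\label{Meqn}
c^{-1}R\,\calm=R\calp+\int_0^\infty Q\,d\tau-R\calr+\calb+\text{const}.
\end{equation}
Here, with $t=\eps\tau$,
\begin{align*}
\calp&=\int_0^\infty\gamma(\tau)E_t(u_\tau)\,d\tau-E_0(u_0),\\
Q(\tau)&=(1+\tau)^{-D}K_t(u_\tau)+(1+\tau)^{-D-2}\bigl(F_t^B(u_\tau)+b\tau E_t(u_\tau)\bigr).
\end{align*}
The term $\calb$ is zero if $d\geq2$, and is $-a_0E_x(\psi_x)|_{x=1/R}$ if $d=1$.

\begin{lemma}\label{extlem}
As $R\to\infty$, the pair $(B,b)$ converges to a limit $(B_0,b_0)$ satisfying
\begin{equation}\label{limeqn}
\frac{B_0}{D+1}+\frac{b_0\,\xi'}{D(D+1)}=\frac{A'}{D-1}.
\end{equation}
\end{lemma}

\begin{proof}
The pair is determined by the invariance of \eqref{Meqn} under the flows of $\partial_\zeta$, for $\zeta\in\gt'$ and $\zeta=R\xi_d$. These flows preserve $\calr$. They change $K_t$, $E_t$ and $F_t^B$ at the rates
$$-\int\sfm_\zeta\Scal(\varpi_t)\,\varpi_t^{[m]},\qquad\int\sfm_\zeta\,\varpi_t^{[m]},\qquad\int\sfm_B\sfm_\zeta\,\varpi_t^{[m]},$$
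which are independent of the potential. For $\zeta\in\gt'$ these are polynomials in $t$ of degrees at most $m$, $m+1$ and $m+2$. For $K_t=H_t-E^\rho_t$ this holds because $H_t$ changes by the integral of a fixed divergence against $\varpi_t^{[m]}$. For $\zeta=R\xi_d$ the rates are $\tau$ times polynomials in $t$ of degrees at most $m-1$, $m$ and $m+1$. So all the integrals in $\tau$ converge and are polynomials in $\eps$.

Since $\gamma-\delta_0$ annihilates $1$ and $\tau$, the rate of $R\calp$ is $O(\eps)$ for $\zeta\in\gt'$, and has a finite limit for $\zeta=R\xi_d$. The rate of $\calb$ is $O(\eps^m)$. We obtain a linear system for $(B,b)$ with convergent coefficients. Its limiting matrix is the positive definite form
$$(B,b)\mapsto\int_0^\infty\!\!\int_{M'}(\sfm_B+b\tau)^2\,\varpi^{[m]}\,(1+\tau)^{-D-2}d\tau.$$
Hence $(B,b)$ converges. The limiting equations for $\zeta\in\gt'$ are \eqref{limeqn}, because $\int\sfm_\zeta\Scal(\varpi)\varpi^{[m]}=\int\sfm_\zeta\sfm_{A'}\varpi^{[m]}$.
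\end{proof}

\subsection{Comparison of Nearby Classes}
Below, $G$ denotes any of $E$, $E^\alpha$, $E^\rho$, or $F^Z$ with $Z$ in a fixed bounded subset of $\gt'$.

\begin{lemma}\label{contlem}
Let $0\leq s\leq t\leq1$.
\begin{enumerate}
\item If $u\in\calh_s$ is non-positive, then $\|u\|_s\leq\|u\|_t$ and
\begin{align*}
G_s(u)&=G_t(u)+O\bigl((t-s)\|u\|_s\bigr),\\
E_s(u)&=E_t(u)-(t-s)E_t^\alpha(u)+O\bigl((t-s)^2\|u\|_s\bigr).
\end{align*}
\item Let $u,v\in\calh_t$ be non-positive with $\|u\|_t,\|v\|_t\leq S$, and put $\Lambda=I_t(u,v)^{2^{-m}}S^{1-2^{-m}}$. Then
$$E_t(u)-E_t(v)=\int(u-v)\varpi_t^{[m]}+O(\Lambda),\qquad G_t(u)-G_t(v)=O\Bigl(\Lambda+\int|u-v|\,\mu\Bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand in powers of $t-s$ and use $0\leq\alpha\leq C\varpi$ and \eqref{basic1}. The inequality $\|u\|_s\leq\|u\|_t$ holds for all $s\leq t$.

For (2), let $f$ be $u-v$ or $|u-v|$. Let $\Theta$ be a product of $m$ factors chosen from $\varpi_t$, $\varpi_t+dd^cu$ and $\varpi_t+dd^cv$. Each factor is at most $3(\varpi_t+dd^cw)$, where $w=(u+v)/3$ satisfies $\|w\|_t\leq S$. Replace the factors by $\varpi_t$ one at a time and integrate by parts. By the Cauchy--Schwarz inequality and \eqref{holder},
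$$\Bigl|\int f\,(\Theta-\varpi_t^m)\Bigr|\leq C\|d(u-v)\|_w\bigl(\|du\|_w+\|dv\|_w\bigr)\leq C\Lambda.$$
Both claims follow by integrating $dG_t$ along the segment from $v$ to $u$.
\end{proof}

\subsection{The Main Estimate}
Assume the hypotheses of Theorem \ref{extthm}. We first normalize $\Psi$ by the action of $\bbt^\bbc$. For $\sigma\in(\bbt')^\bbc$ write $\sigma\cdot u=\sigma^*(\Psi'+u)-\Psi'$. Using this group we arrange that
\begin{equation}\label{norm1}
I_0(u_0,0)\leq\inf_\sigma I_0(\sigma\cdot u_0,0)+1.
\end{equation}
The flows of $\partial_{\xi'}$ and $\partial_{\xi_d}$ add affine functions of $\tau$ to $u_\tau$. So we can subtract the tangent line at $\tau=1$ of the concave function $\int u_\tau\mu$. The Green's function bound gives $\sup u\leq\int u\mu+C_0(1+t)$ on $\calh_t$. After subtracting $C_0(1+t)$ as well, we have
\begin{equation}\label{norm2}
u_\tau\leq0\ \text{ for all }\tau,\qquad\int|u_1|\,\mu\leq2C_0.
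\end{equation}

Put $e(\tau)=\|u_\tau\|_{\eps\tau}$, and let $e_*$ be the affine function that agrees with $e$ at $0$ and $\tau_0$. Define
$$h=\operatorname{sign}(\gamma)\,(e_*-e),\qquad S=e(0)+e(\tau_0),\qquad W=\int_0^\infty|\gamma||h|\,d\tau.$$
Then $|e_*|\leq C(1+\tau)S$ and $\calp=\int_0^\infty|\gamma|h\,d\tau$. If $e$ were convex, $h$ would be non-negative.

\begin{proposition}\label{mainprop}
There is $\lambda>0$ such that, for each $R\geq1/\lambda$, all potentials satisfying \eqref{norm1} and \eqref{norm2} obey
$$R\calp+\int_0^\infty Q\,d\tau\geq\lambda(S+W)-C_R.$$
\end{proposition}

\begin{proof}
{\it Step 1: a rough bound.} Since $E_t$ is increasing and concave, for each fixed $t$
\begin{equation}\label{convex}
\tau\mapsto\|u_\tau\|_t\quad\text{is convex on }[0,Rt].
\end{equation}
We claim that
\begin{equation}\label{hbound}
h(\tau)\geq-C\eps(1+\tau)^2S\qquad(\tau\geq0).
\end{equation}
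For $\tau\leq R$, apply \eqref{convex} at the three points $0,\tau_0,\tau$ with $t=\eps\max(\tau,\tau_0)$, and use Lemma \ref{contlem}(1). For $\tau\geq R$, use $e\geq0$ and $e_*\leq C\tau S$.

Next let $T\geq2$, $R\geq T+1$, and $\tau\leq T\leq\tau'\leq T+1$. By \eqref{convex}, $e(\tau)\leq CS+e(\tau')$. Averaging over $\tau'$ gives
\begin{equation}\label{supbound}
\max_{[0,T]}e\leq C_T(S+W).
\end{equation}

By $H\geq0$, \eqref{basic2} and Lemma \ref{extlem}, we have $Q\geq-C(1+\tau)^{-D}e$ for all $\tau$. Moreover $|\gamma|\sim D(D-1)\tau^{-D-1}$ as $\tau\to\infty$, and the constant $\kappa$ of Lemma \ref{curvlem} is less than $D(D-1)$. So there are $\theta<1$ and $T_0\geq2$ such that, for large $R$,
$$Q+c_R\geq-\theta R|\gamma|\,e\qquad(\tau\geq T_0).$$
Here $c_R(\tau)\geq0$ is independent of the potential, and it is integrable on $[T_0,\infty)$ because $D\geq n+2$. Now $e\leq|e_*|+|h|$. Use the first bound on $Q$ for the part $|e_*|$, and the second for the part $|h|$. Together with \eqref{hbound}, this gives
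\begin{equation}\label{tail}
R|\gamma|h+Q+c_R\geq(1-\theta)R|\gamma||h|-C(1+\tau)^{1-D}S\qquad(\tau\geq T_0).
\end{equation}
On $[0,T_0]$ we use \eqref{hbound} and \eqref{supbound} instead. It follows that
\begin{equation}\label{rough}
\calg:=R\calp+\int_0^\infty Q\,d\tau+\int_{T_0}^\infty c_R\,d\tau\geq\bigl((1-\theta)R-C\bigr)W-CS.
\end{equation}

It suffices to find $\lambda$ such that $\calg\geq\lambda(S+W)-1/\lambda$ whenever $R\geq1/\lambda$. If there is none, there are $R_i\geq i$ and normalized potentials with $\calg<(S+W)/i-i$. By \eqref{rough}, along this sequence
\begin{equation}\label{seq}
S\to\infty,\qquad W=O(\eps S),\qquad\calg\leq o(S).
\end{equation}
Fix $T\geq T_0$. In Steps 2 and 3, the symbols $O$ and $o$ refer to this sequence, are uniform for $\tau\in[0,T]$, and may depend on $T$.

\smallskip
{\it Step 2: the path is almost constant on $[0,T]$.} Put $\bar t=2\eps T$ and $\bar e(\tau)=\|u_\tau\|_{\bar t}$ for $\tau\in[0,2T]$. Form $\bar h$ from $\bar e$ as $h$ was formed from $e$. By \eqref{supbound} and Lemma \ref{contlem}(1), $\bar e=e+O(\eps S)$ on $[0,2T]$. Hence $\int_0^{2T}|\gamma|\bar h\,d\tau=O(\eps S)$. As $\bar e$ is convex, $\bar h$ is non-negative, concave on $[0,\tau_0]$ and increasing on $[\tau_0,2T]$. Therefore $\bar h=O(\eps S)$ on $[0,T]$. That is, $\bar e$ is affine there up to $O(\eps S)$.

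The second derivative of $E$ along a segment gives
$$E\Bigl(\frac{u+v}2\Bigr)-\frac{E(u)+E(v)}2\geq c\,I(u,v).$$
Since $u_{\tau/2}\geq(u_0+u_\tau)/2$, we obtain
\begin{equation}\label{Ismall}
c\,I_{\bar t}(u_0,u_\tau)\leq\tfrac12\bigl(\bar e(0)+\bar e(\tau)\bigr)-\bar e(\tau/2)=O(\eps S).
\end{equation}
By Lemma \ref{contlem}(2), the function $\int|u_\tau|\varpi_{\bar t}^{[m]}$ is then affine on $[0,T]$ up to $o(S)$. It is non-negative at $\tau=0$ and $\tau=2$, and is $O(1)$ at $\tau=1$ by \eqref{norm2}. So it is $o(S)$ throughout $[0,T]$. Lemma \ref{contlem} now gives
\begin{equation}\label{const}
\int|u_\tau|\,\mu=o(S),\qquad G_t(u_\tau)=G_0(u_0)+o(S)\quad\text{for }\eps\tau\leq t\leq\bar t.
\end{equation}
In particular $e(0)=S/2+o(S)$, and so $I_0(u_0,0)\geq S/2-o(S)$ by \eqref{basic1}.

The second order expansion in Lemma \ref{contlem}(1), combined with \eqref{const}, yields
$$e(\tau)=\bar e(\tau)+\eps(2T-\tau)E_0^\alpha(u_0)+o(\eps S).$$
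The middle term is affine in $\tau$, so $h=\bar h+o(\eps S)$. Since $\bar h\geq0$,
\begin{equation}\label{head}
R\int_0^T|\gamma|h\,d\tau\geq-o(S).
\end{equation}

\smallskip
{\it Step 3: coercivity on $M'$.} We compare entropies in different classes through a common Monge--Amp\`ere measure, as in \cite{BJ23}. Let $\tau\in[0,T]$ and $t=\eps\tau$. By the transverse Calabi--Yau theorem \cite{Yau78,EK90}, there is a unique, hence invariant, $w\in\calh_0$ with $\sup w=0$ and
$$V_0^{-1}(\varpi+dd^cw)^{[m]}=V_t^{-1}(\varpi_t+dd^cu_\tau)^{[m]}.$$
As $V_t\geq V_0$, we have $H_t(u_\tau)=(V_t/V_0)H_0(w)\geq H_0(w)$. By \eqref{basic1},
$$I_t(w,u_\tau)=\int(w-u_\tau)\Bigl(\frac{V_t}{V_0}(\varpi+dd^cw)^{[m]}-(\varpi_t+dd^cw)^{[m]}\Bigr)\leq Ct\bigl(\|w\|_t+\|u_\tau\|_t\bigr).$$
To estimate $\int|u_\tau|(\varpi_t+dd^cw)^m$ here, apply \eqref{basic1} to $(w+u_\tau)/2$. On the other hand $\int|w|\mu\leq C_0$, so \eqref{basic1} and \eqref{triangle} give $\|w\|_t\leq CI_t(w,u_\tau)+O(S)$. Hence $\|w\|_t=O(S)$ and $I_t(w,u_\tau)=O(\eps S)$.

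By Lemma \ref{contlem} and \eqref{const}, it follows that $G_0(w)=G_0(u_0)+o(S)$. By \eqref{Ismall} and \eqref{triangle}, also $I_0(w,u_0)=o(S)$. Since $I_0$ is invariant under $(\bbt')^\bbc$, the inequalities \eqref{triangle} and \eqref{norm1} give
$$\inf_\sigma I_0(\sigma\cdot w,0)\geq c\,I_0(u_0,0)-o(S)\geq cS/2-o(S).$$
Now $\xi'$ is extremal, so Theorem \ref{criterion} applies to $w$. We conclude that
\begin{equation}\label{Kbound}
K_t(u_\tau)\geq K_0(w)-o(S)\geq\delta'S-F_0^{A'}(u_0)-o(S),
\end{equation}
where $\delta'>0$ does not depend on $T$.

\smallskip
{\it Step 4: conclusion.} By \eqref{const}, \eqref{Kbound} and Lemma \ref{extlem}, on $[0,T]$ we have
$$Q\geq\frac{\delta'S-F_0^{A'}(u_0)}{(1+\tau)^D}+\frac{F_0^{B_0}(u_0)+b_0\tau F_0^{\xi'}(u_0)}{(1+\tau)^{D+2}}-o(S).$$
The integral of the two fractions over $[0,\infty)$ is exactly $\delta'S/(D-1)$, because the terms in $F_0$ cancel by \eqref{limeqn}. Their integral over $[T,\infty)$ is at most $CS/T$ in absolute value. Adding \eqref{head} and the integral of \eqref{tail} over $[T,\infty)$, we find
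$$\calg\geq\Bigl(\frac{\delta'}{D-1}-\frac CT\Bigr)S-o(S),$$
with $C$ independent of $T$. For $T$ large this contradicts \eqref{seq}.
\end{proof}

\subsection{Proofs of Theorems \ref{mainthm} and \ref{extthm} and Corollary \ref{maincor}}

\begin{proof}[Proof of Theorem \ref{extthm}]
Fix a large $R$; constants may now depend on it. Normalize $\Psi$ as above, and put $\mathcal N=\int_P\|\psi_x\|_x\,dx$. By \eqref{supbound},
$$R\,\mathcal N=\int_0^\infty(1+\tau)^{-D-1}e\,d\tau\leq C(S+W).$$
We have $\calb\geq0$ because $\psi\leq0$. So \eqref{Meqn}, Proposition \ref{mainprop} and Lemma \ref{hesslem} with $\eta$ small give $\calm(\Psi)\geq c\,\mathcal N-C$.

Inverting the Legendre transform, $\psi\leq0$ implies $\Psi\leq\max(\Psi',s_d/R)\leq\Psi_\bfa+C$. By \eqref{basic1} and the formula for $E$ in Lemma \ref{leglem}, it follows that $I(\Psi-\Psi_\bfa,0)\leq C\mathcal N+C$. Every $\bbt^\bbc$-orbit contains a normalized potential, so Theorem \ref{criterion} shows that $\xi$ is extremal.
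\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Calabi's theorem \cite{Cal85}, the extremal metric in $[\omega_0]$ can be taken $T_N$-invariant. So $a_0\xi_0$ is extremal on $M_0$. Apply Theorem \ref{extthm} successively to $L_1,\dots,L_d$. The extremal Reeb fields form an open subset of $\gt^+$ by \cite{BGS08}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
In case (1), every positive combination of the $\Omega_a$ is a non-negative CSC metric. Strongly admissible joins over such a base fall under this case, as one sees by restricting an admissible K\"ahler form to the sections $\bbp(L_j^*)$.

In case (2), choose $\lambda$ with $n+3<\lambda<(n+1)(n+2)/n$, and let $\Omega$ be a class occurring in $(C_j)$. Then $2\pi c_1(N)+\lambda\Omega$ contains a K\"ahler form $\beta$. By the Aubin--Yau theorem \cite{Yau78} there is $\omega\in\Omega$ with $\Ric(\omega)=-\lambda\omega+\beta$. Thus $\Scal(\omega)>-n\lambda>-(n+1)(n+2)$.

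Case (3) follows from case (2) and Yau's theorem.
\end{proof}

\section{Obstructions and Examples}

\subsection{A Necessary Condition}
Let $\Delta=\{x\in\bbr_{\geq0}^{d+1}:|x|=1\}$, where $|x|=\sum x_j$. With $\omega_x=\sum x_j\omega_j$, define
$$p(x)=\int_N\omega_x^{[n]},\qquad q(x)=\int_N\rho\wedge\omega_x^{[n-1]},\qquad d\nu=p\,d\sigma+q\,dx.$$
The following is the usual semistability inequality for toric fibrations; compare \cite{Don02,AJL23}.

\begin{lemma}\label{neclem}
Suppose that $T_N$ is trivial and that $\xi_\bfa$ is extremal, with extremal field $\sum A_j\xi_j$. Put $\ell=\bfa\cdot x$ and $A=\sum A_jx_j$. Then every continuous convex function $f$ on $\Delta$ satisfies
\begin{equation}\label{nec}
\int_\Delta f\,\ell^{-D}d\nu\geq\int_\Delta f\,A\,\ell^{-D-2}p\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f$ is smooth. Extend it to the orthant with homogeneity one. For $k\geq0$, the function $\psi^0-kf$ is the transform (I) of a smooth potential, by the description of toric Sasaki metrics on the sphere \cite{MSY06}. Along this ray $\calr$ is non-decreasing. By Lemma \ref{leglem}, the remaining terms of $\calm$ are affine in $k$, with slope a positive multiple of
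$$\int_{\partial P}fp\,d\sigma+\int_Pf(q-Ap)\,dx.$$
This is non-negative because $\calm$ is bounded below. Radial projection from $P$ to $\Delta$ gives \eqref{nec}.
\end{proof}

\subsection{$N=F\times F\times\Sigma_1^r$ and the Proof of Theorem \ref{nocscthm}}
A smooth cubic surface $F$ is K\"ahler--Einstein \cite{Tia90} and has finite automorphism group. Hence $T_N$ is trivial and $\gt^+=\gt^+_{sph}$.

Take $d=2$ and $r=4k+l$, and put $u=x_1-x_0$ and $w=x_2-x_0$. Define $L_0,L_1,L_2$ by prescribing $\sum x_jc_1(L_j)$ on each factor:
\begin{itemize}
\item it is $(3|x|\pm(u+w))\,c_1(F)$ on the two copies of $F$;
\item each of the four degrees $2|x|\pm u$, $2|x|\pm w$ occurs on $k$ elliptic curves;
\item it has degree $|x|$ on each of the remaining $l$ elliptic curves.
\end{itemize}
All these linear forms have positive integer coefficients, so case (1) of Corollary \ref{maincor} applies. We use $(u,w)$ as coordinates on $\Delta$. Up to a common constant factor,
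$$p=\bigl(9-(u+w)^2\bigr)^2(4-u^2)^k(4-w^2)^k,\qquad q=\frac{12\,p}{9-(u+w)^2}.$$
These functions do not depend on $l$, whereas $D=4k+l+7$. For an affine function $\zeta$ on $\Delta$ put
$$\Phi(\zeta)=\int_\Delta e^{-\zeta}d\nu\Big/\int_\Delta e^{-\zeta}p\,dx.$$
This depends only on $\nabla\zeta$. By the divergence theorem, $\Phi(\zeta)\geq c_k|\nabla\zeta|$ for some $c_k>0$.

In the next lemma, the passage from Sasaki weights to exponential weights follows an idea of \cite{ALL24}. The extremal property of $\zeta_*$ is a form of Inoue's principle for the $\mu$-entropy \cite{Ino23}.

\begin{lemma}\label{uniqlem}
Fix $k$, and suppose that the Sasaki cone contains a CSC ray for infinitely many $l$. Then $\Phi$ attains its minimum at a multiple of $u+w$.
\end{lemma}

\begin{proof}
For a CSC ray we have $A=\bar s\ell$ with $\bar s$ constant. Scale so that $\min_\Delta\ell=1$. Taking $f=\ell^D$ in \eqref{nec} gives $\bar s\leq C\max\ell\leq C(1+|\nabla\ell|)$. Taking $f=\pm\ell$ and using the divergence theorem gives
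$$\bar s\int_\Delta\ell^{-D}p\,dx=\int_\Delta\ell^{1-D}d\nu\geq c\int_{\partial\Delta}\ell^{1-D}d\sigma\geq c(D-1)|\nabla\ell|\int_\Delta\ell^{-D}dx.$$
The constants do not depend on $l$. Hence $|\nabla\ell|=O(1/D)$ and $\bar s=O(1)$. Along a subsequence, $\bar s\to s_*$ and $\ell^{-D}\to e^{-\zeta_*}$ uniformly, with $\zeta_*$ affine. In the limit,
$$\mathcal L(f):=\int_\Delta fe^{-\zeta_*}(d\nu-s_*p\,dx)\geq0\qquad\text{for all continuous convex }f.$$

The choice $f=\pm1$ gives $s_*=\Phi(\zeta_*)$. The choice $f=e^{\zeta_*-\zeta}$ gives $\Phi(\zeta)\geq s_*$ for every $\zeta$. Suppose that equality holds with $\eta=\zeta_*-\zeta$ non-constant, so that $\mathcal L(e^\eta)=0$. For each real $y$, the functions $e^\eta\pm\delta e^{y\eta}$ are convex on $\Delta$ when $\delta$ is small. Thus $\mathcal L(e^{y\eta})=0$, that is, $\Phi(\zeta_*-y\eta)=s_*$ for all $y$. This contradicts the growth of $\Phi$.

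So the minimizer of $\Phi$ is unique up to constants. It is therefore fixed by the symmetry $u\leftrightarrow w$.
\end{proof}

\begin{lemma}\label{laplem}
For large $k$, no multiple of $u+w$ minimizes $\Phi$.
\end{lemma}

\begin{proof}
Put $\varphi(u)=-\log(4-u^2)$. Then $\varphi''(u)>\varphi''(0)=\frac12$ for $u\neq0$. Also
$$\frac qp=\frac43+\frac4{27}(u+w)^2+O\bigl((u+w)^4\bigr),$$
where the remainder is non-negative.

First take $\zeta=-k\varphi'(\frac14)(u-w)$. As $k\to\infty$, the measure $e^{-\zeta}p\,dx$ concentrates at the interior point $(u,w)=(\frac14,-\frac14)$, and the boundary integral is relatively exponentially small. Laplace's method gives
\begin{equation}\label{offaxis}
\inf\Phi\leq\frac43+\frac4{27}\cdot\frac{2+o(1)}{k\,\varphi''(1/4)}.
\end{equation}

Now suppose that $\zeta=-ky_k(u+w)$ is a minimizer for infinitely many $k$. Let $\langle\cdot\rangle$ denote the mean with respect to $e^{-\zeta}p\,dx$. Then
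\begin{equation}\label{onaxis}
\inf\Phi\geq\frac43+\frac4{27}\langle(u+w)^2\rangle,
\end{equation}
so $\langle(u+w)^2\rangle=O(1/k)$. Up to a fixed smooth positive factor, the density is $e^{-kU}$, where $U=\varphi(u)+\varphi(w)-y_k(u+w)$. The minimum point $z_k$ of $U$ on $\Delta$ lies on the line $u=w$, and $(z-z_k)\cdot\nabla U(z)\geq\frac12|z-z_k|^2$ on $\Delta$. The divergence theorem applied to $(z-z_k)e^{-kU}$ gives $\langle|z-z_k|^2\rangle=O(1/k)$.

Hence $z_k$ tends to the interior point $(0,0)$. Laplace's method then gives
$$\langle(u+w)^2\rangle\geq\frac{2-o(1)}{k\,\varphi''(0)}.$$
Since $\varphi''(0)<\varphi''(1/4)$, the bounds \eqref{offaxis} and \eqref{onaxis} are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocscthm}]
Choose $k$ as in Lemma \ref{laplem}. By Lemma \ref{uniqlem}, there is no CSC ray once $l$ is large. The extremal set is open and nonempty by Corollary \ref{maincor}. By \cite{BHL18}, every Sasaki cone contains a Reeb field with vanishing transversal Futaki invariant. An extremal metric for such a field would be CSC, so this field is not extremal.
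\end{proof}

\subsection{Sharpness of the Hypotheses}

\begin{proposition}\label{sharpprop}
\begin{enumerate}
\item For all $n,d\geq1$, Theorem \ref{extthm} is false if $(n+d)(n+d+1)$ is replaced in $(C_d)$ by any larger number.
\item There are fiber joins satisfying hypothesis (1) of Theorem \ref{mainthm} that have no extremal Reeb field.
\item There are fiber joins satisfying hypothesis (2) of Theorem \ref{mainthm} that have no extremal Reeb field.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma_g$ be a curve of genus $g\geq2$. In all three examples $T_N$ is trivial.

(1) Fix $\kappa>D(D-1)$. Let $N=\Sigma_g^n$, and let $L$ have degree one on each factor. Take $L_0=\dots=L_{d-1}=L$ and $L_d=L^k$, where $k,g\to\infty$ with $n(2g-2)/k\to\kappa$. The classes in $(C_d)$ have CSC metrics with $\Scal\geq-\kappa-o(1)$. The regular field $\xi'$ is CSC, with quotient $N\times\bbc\bbp^{d-1}$.

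Suppose that $\xi'+R\xi_d$ is extremal for arbitrarily large $R$. As $R\to\infty$ we have $\ell/R\to x_d$. Lemma \ref{extlem}, which does not use $(C_d)$, gives $A/R^2\to-D(D-1)x_d$. So \eqref{nec} with $f=(x_d-\eta)_+$, where $0<\eta<1$, yields
$$\int_\Delta f\,x_d^{-D}\bigl(d\nu+D(D-1)x_d^{-1}p\,dx\bigr)\geq0.$$
If this holds for infinitely many $k$, let $k\to\infty$. Then $p$, suitably scaled, tends to $x_d^n$, and $q/p\to-\kappa/x_d$. We get
$$\bigl(\kappa-D(D-1)\bigr)\int_\Delta f\,x_d^{-d-2}dx\leq\int_{\partial\Delta}f\,x_d^{-d-1}d\sigma.$$
As $\eta\to0$, the left side is of order $\eta^{-d}$ and the right side is $O(\eta^{1-d})$. This is a contradiction.

(2) Let $N=\Sigma_g\times\Sigma_g$ and $d=1$, with $L_0$ and $L_1$ of bidegrees $(2,1)$ and $(1,2)$. Then $p$ does not depend on $g$, and $q=-(2g-2)q_1$ with
$$\frac{q_1}p=\frac1{2x_0+x_1}+\frac1{x_0+2x_1}.$$
Suppose that there is an extremal $\xi_\bfa$ for a sequence $g\to\infty$. By symmetry and scaling we may take $\bfa=(1,R)$ with $R\geq1$. Pass to a subsequence on which $R$ has a limit in $[1,\infty]$, and divide \eqref{nec} by $2g-2$.

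If the limit is finite, we obtain $\int f\,(q_1\ell^2/p-A_1)\ell^{-D-2}p\,dx\leq0$ for all convex $f$, where $A_1$ is some affine function. This fails for $f=q_1\ell^2/p-A_1$, which is convex and not identically zero.

Suppose instead that $R\to\infty$. The linear system in Lemma \ref{extlem} has a matrix independent of $g$ and a right side affine in $g$. Hence $A/R^2=O(1+g/R)$. With $f=(x_1-\frac12)_+$ we obtain $\int f\,x_1^{-D}q_1\,dx\leq0$, which is false.

(3) Let $N$ be one of Tian's Fano threefolds \cite{Tia97} having no holomorphic vector fields and no K\"ahler--Einstein metric. Take $L_j=K_N^{-1}$ and $\omega_j=\omega$ for all $j$. Hypothesis (2) holds by Yau's theorem.

Given $\bfa$ and $u\in\calh(\omega)$, replace each $s_j$ by $s_j+u$ in $\Psi_\bfa$. The resulting potential $\Psi$ has transform $\psi^0_x+|x|u$. By Lemma \ref{leglem}, $\calm(\Psi)=c_1K(u)+c_2E(u)+c_3$ with $c_1>0$. This is unchanged when a constant is added to $u$. So it is $c_1$ times the Mabuchi energy of $u$, plus a constant.

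The group $\bbt^\bbc$ only adds affine functions of $x$ to the transform. Thus \eqref{basic1} and the formula for $E$ give $\inf_\sigma I(\sigma^*\Psi-\Psi_\bfa,0)\geq c\,I(u,0)-C$. If $\xi_\bfa$ were extremal, the Mabuchi energy of $N$ would be coercive by Theorem \ref{criterion}. Then $N$ would be K\"ahler--Einstein, by the same theorem with $d=0$.
\end{proof}

We do not claim that the constants in $(C_j)$ are optimal for Theorem \ref{mainthm} itself. When they are exceeded, extremal rays may still exist in other parts of the Sasaki cone, as they do for colinear joins.

\end{document}
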